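# A LAST-EXCEEDANCE PROOF OF THE TAIL ASYMPTOTICS FOR THE MAXIMUM OF PERTURBED RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Araman and Glynn proved that the all-time maximum of a random walk retains its Cramér–Lundberg decay when an independent, stationary, light-tailed perturbation is added. We give a short proof of their theorem, under weaker hypotheses. Splitting at the last exceedance of a level expresses the tail of the maximum exactly through the renewal function of the unperturbed walk. Blackwell's theorem and dominated convergence then give the asymptotic, its constant and the positivity of that constant. The same formula yields their other three theorems.

**1. Introduction.** Let $X_1,X_2,\ldots$ be i.i.d. real random variables with partial sums $S_n$, where $S_0=0$, and let $(\xi_n:n\ge0)$ be a sequence of real perturbations. Our subject is the tail of

$$M_\infty=\sup\{S_n+\xi_n:n\ge0\}.$$

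The main result of Araman and Glynn [1, Theorem 2] is the following. Suppose that $(\xi_n)$ is stationary and independent of the walk, that $X_1$ is spread-out, and that $\mathbb Ee^{\theta^*X_1}=1$ for some $\theta^*>0$. If $\mathbb Ee^{\theta X_1}$ and $\mathbb Ee^{\theta\xi_0}$ are finite for $\theta$ near $\theta^*$, then

$$\mathbb P(M_\infty>x)\sim c\,e^{-\theta^*x}\qquad\text{as }x\to\infty \tag{1.1}$$

for some $c\in(0,\infty)$.

Their proof studies the position of the exponentially tilted walk when $S_n+\xi_n$ first exceeds $x$. It needs a lemma on spread-out ladder heights, a coupling with a doubly infinite stationary walk, and a long uniform integrability estimate.

The shortest earlier route that we know of is through implicit renewal theory. For i.i.d. pairs $(\xi_n,X_{n+1})$, (1.1) is due to Goldie [6, Theorem 5.2]; see also Iksanov [7, Theorem 1.3.8] and Palmowski and Zwart [9]. Goldie's general result [6, Theorem 2.3] can be applied to stationary perturbations as well, and the constant below is his. On that route, one derives a renewal equation on the whole line for $e^{\theta^*x}\mathbb P(M_\infty>x)$, iterates it, and shows that the remainder vanishes. The forcing term involves the unknown law of $M_\infty$. Before the key renewal theorem can be used, one must either prove that this term is directly Riemann integrable, as in [7], or smooth the equation and later undo the smoothing, as in [6].

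Our contribution is a proof in which these steps do not arise. It has two parts, both phrased in terms of $V(t)=\sum_{n\ge0}\mathbb P(S_n>t)$:

1. Splitting $\{M_\infty>x\}$ according to the *last* exceedance of $x$ gives
$$\mathbb P(M_\infty>x)=\mathbb E\big[V(x-\xi_0)-V(x-Y_0)\big]^+,$$
where $Y_0=\sup_{n\ge1}(S_n+\xi_n)$ (Proposition 1).
2. By Blackwell's theorem, $e^{\theta^*t}V(t)$ is bounded and has a positive limit (Lemma 1). Dominated convergence then gives (1.1) (Theorem 1).

Renewal theory and the change of measure are thus applied only to the unperturbed walk. The dominating variable is a multiple of $e^{\theta^*\xi_0}$, so no preliminary estimate on the tail of $M_\infty$ is needed.

The ingredients have precedents. Last-exit decompositions are classical in potential theory; see Chung [3]. Lemma 1 is known (see Kołodziejek [8]), and we include its short proof. Closest in technique is the work of Damek and Kołodziejek [4], who treat i.i.d. pairs with $\mathbb Ee^{\theta^*\xi_0}=\infty$. After solving the renewal equation, they evaluate a correction term by Fubini's and Blackwell's theorems. The formula in part 1 is equivalent, by Fubini's theorem, to the series solution of that equation. The saving comes from reading it directly off the sample path and summing over the walk before averaging over the perturbations.

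Section 2 proves the formula and Section 3 proves (1.1). Section 4, which the main proof does not use, applies the formula to heavy-tailed perturbations.

**2. The last exceedance of a level.** We need only the following relation between the walk and the perturbations.

CONDITION C1. For every $n\ge0$, the sequence $((\xi_{n+j},X_{n+j+1}):j\ge0)$ is independent of $S_n$, and its law does not depend on $n$.

This holds when $(\xi_n)$ is stationary and independent of the walk, since $S_n$, $(X_j:j>n)$ and $(\xi_j:j\ge n)$ are then mutually independent. It also holds when the pairs $(\xi_n,X_{n+1})$ are i.i.d.

Put

$$U(\cdot)=\sum_{n=0}^\infty\mathbb P(S_n\in\cdot),\qquad V(t)=U((t,\infty)),\qquad Y_n=\sup_{k>n}(S_k-S_n+\xi_k).$$

An interval $(a,b]$ is empty when $a\ge b$.

PROPOSITION 1. *Assume Condition* C1, *and suppose that $V(x)$ and $\mathbb EV(x-\xi_0)$ are finite for all $x\in\mathbb R$. Then $Y_0$ is a.s. finite and, for all $x\in\mathbb R$,*

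$$\mathbb P(M_\infty>x)=\mathbb E\,U\big((x-\xi_0,\,x-Y_0]\big)=\mathbb E\big[V(x-\xi_0)-V(x-Y_0)\big]^+. \tag{2.1}$$

PROOF. By Condition C1, the pair $(\xi_n,Y_n)$ is independent of $S_n$ and has the law of $(\xi_0,Y_0)$. The number of indices $n$ with $S_n+\xi_n>x$ therefore has mean $\mathbb EV(x-\xi_0)$, so it is a.s. finite. Hence, almost surely, $Y_0$ is finite, and $M_\infty>x$ exactly when there is a last such index. The last index equals $n$ exactly when $S_n+\xi_n>x\ge S_n+Y_n$. Consequently,

$$\mathbb P(M_\infty>x)=\sum_{n=0}^\infty\mathbb P(x-\xi_n<S_n\le x-Y_n)=\mathbb E\,U\big((x-\xi_0,\,x-Y_0]\big).$$

Finally, $U((a,b])=[V(a)-V(b)]^+$ for all real $a$ and $b$. $\square$

**3. Light-tailed perturbations.** A distribution is *nonarithmetic* if it is not concentrated on $d\mathbb Z$ for any $d>0$.

CONDITION C2. $X_1$ is nonarithmetic, and there is a $\theta^*>0$ such that $\mathbb Ee^{\theta^*X_1}=1$ and $m=\mathbb EX_1e^{\theta^*X_1}$ is finite.

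The hypotheses of [1, Theorem 2] imply Condition C2, because a spread-out law is nonarithmetic and an exponential moment beyond $\theta^*$ makes $m$ finite. Also $m>0$, since $ye^y>e^y-1$ for $y\ne0$.

The one outside result used to prove (1.1) is Blackwell's theorem on the line; see [2] and [5, Sections VI.10 and XI.9]. If $G$ is a nonarithmetic distribution on $\mathbb R$ with finite mean $m>0$, then $H=\sum_{n\ge0}G^{*n}$ satisfies

$$\sup_{t\in\mathbb R}H((t,t+1])<\infty,\qquad \lim_{t\to\infty}H((t,t+h])=\frac hm\quad(h>0). \tag{3.1}$$

LEMMA 1. *Under Condition* C2, *$e^{\theta^*t}V(t)$ is bounded on $\mathbb R$ by a constant $K$, and it tends to $1/(\theta^*m)$ as $t\to\infty$.*

PROOF. The distribution $G(ds)=e^{\theta^*s}\mathbb P(X_1\in ds)$ is nonarithmetic with mean $m$. Since $G^{*n}(ds)=e^{\theta^*s}\mathbb P(S_n\in ds)$, we have $H(ds)=e^{\theta^*s}U(ds)$. By Fubini's theorem,

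$$e^{\theta^*t}V(t)=\int_{(t,\infty)}e^{-\theta^*(s-t)}H(ds)=\int_0^\infty\theta^*e^{-\theta^*h}\,H((t,t+h])\,dh.$$

By (3.1), $H((t,t+h])$ is at most a constant times $1+h$, uniformly in $t$, and tends to $h/m$. This gives the bound and, by dominated convergence, the limit. $\square$

We can now prove the main theorem.

THEOREM 1. *Assume Conditions* C1 *and* C2, *and suppose that $\mathbb Ee^{\theta^*\xi_0}<\infty$. Then* (1.1) *holds with*

$$c=\frac{\mathbb E\big[e^{\theta^*\xi_0}-e^{\theta^*Y_0}\big]^+}{\theta^*m}\in(0,\infty).$$

PROOF. Lemma 1 gives $e^{\theta^*x}V(x-\xi_0)\le Ke^{\theta^*\xi_0}$, which is integrable. So Proposition 1 applies, and

$$e^{\theta^*x}\,\mathbb P(M_\infty>x)=\mathbb E\big[e^{\theta^*x}V(x-\xi_0)-e^{\theta^*x}V(x-Y_0)\big]^+.$$

The integrand is at most $Ke^{\theta^*\xi_0}$. By Lemma 1, it converges a.s. to $[e^{\theta^*\xi_0}-e^{\theta^*Y_0}]^+/(\theta^*m)$ as $x\to\infty$. Dominated convergence shows that the left-hand side tends to $c<\infty$.

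If $c=0$, then $\xi_0\le Y_0$ a.s., and (2.1) gives $\mathbb P(M_\infty>x)=0$ for every real $x$. This is impossible, since $M_\infty\ge\xi_0$. $\square$

REMARK 1. Theorem 1 contains [1, Theorem 2]. It also contains both parts of [1, Theorem 1], without the assumption that the perturbations are bounded above. In the counterexample that follows Theorem 1 in [1], $\xi_n$ depends on $X_n$ and Condition C1 fails.

REMARK 2. Blackwell's theorem can be replaced by the unperturbed case of (1.1), namely the classical asymptotic $\Psi(t):=\mathbb P(\max_nS_n>t)\sim re^{-\theta^*t}$ with $r>0$. The outside input is therefore no stronger than the case $\xi_n\equiv0$.

To see this, let $\tau=\inf\{n\ge1:S_n>0\}$ and $p=\mathbb P(\tau=\infty)>0$. Let $A_k$ be the event that $S_j<S_k$ for all $j<k$. Splitting the whole path at its first maximum gives $\Psi(t)=p\sum_k\mathbb P(A_k,\,S_k>t)$. Splitting each finite path $(S_0,\ldots,S_n)$ in the same way then gives

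$$V(t)=\frac1p\sum_{l=0}^\infty\mathbb E\big[\Psi(t-S_l);\,\tau>l\big].$$

Here $e^{\theta^*t}\Psi(t)$ is bounded on $\mathbb R$. Moreover, $\mathbb E[e^{\theta^*S_l};\tau>l]\le(\mathbb Ee^{\theta^*X_1/2})^l$, which is summable by the strict Jensen inequality. So $e^{\theta^*t}V(t)$ is bounded and, by dominated convergence, has a positive limit. This is all that the proof of (1.1) uses.

**4. Heavy-tailed perturbations.** Formula (2.1) also gives Theorems 3 and 4 of [1]. Write $\bar F(x)=\mathbb P(\xi_0>x)$ and $R(x)=\int_x^\infty\bar F(y)\,dy$. The vanishing hazard rate assumed in [1, Theorem 4] implies the ratio condition in (ii) below. The finiteness of $R$ is implicit in that theorem.

THEOREM 2. *Let $(\xi_n)$ be i.i.d. and independent of the walk.*

(i) *If $\bar F(x)\sim de^{-\nu x}$ for some $d,\nu>0$, and $\mathbb Ee^{\nu X_1}<1$, then*
$$\mathbb P(M_\infty>x)\sim\frac{d\,e^{-\nu x}}{1-\mathbb Ee^{\nu X_1}}.$$

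(ii) *Suppose that $\mu=\mathbb EX_1\in(-\infty,0)$ and that $\mathbb Ee^{\varepsilon X_1}<\infty$ for some $\varepsilon>0$. If $R$ is finite, $\bar F$ is positive and $\bar F(x+1)/\bar F(x)\to1$, then*
$$\mathbb P(M_\infty>x)\sim R(x)/|\mu|.$$

PROOF. In both cases there is a $\gamma>0$ with $\rho=\mathbb Ee^{\gamma X_1}<1$; in case (i), take $\gamma=\nu/2$. Markov's inequality gives $V(t)\le e^{-\gamma t}/(1-\rho)$. Since $\xi_0$ and $Y_0$ are independent, (2.1) becomes

$$\mathbb P(M_\infty>x)=\int_{\mathbb R}\mathbb P(Y_0\le x-s)\,\bar F(x-s)\,U(ds), \tag{4.1}$$

provided that $\mathbb EV(x-\xi_0)$ is finite for all $x$.

(i) This proviso holds because $\mathbb Ee^{\gamma\xi_0}<\infty$. The function $e^{\nu t}\mathbb P(Y_0\le t)\bar F(t)$ is bounded on $\mathbb R$ and tends to $d$ as $t\to\infty$. The measure $e^{\nu s}U(ds)$ has total mass $(1-\mathbb Ee^{\nu X_1})^{-1}$. Multiply (4.1) by $e^{\nu x}$ and apply bounded convergence.

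(ii) Iterating the ratio condition shows that $\bar F(x)=o(R(x))$, and that $\bar F(x-h)\le Ce^{\gamma h/2}\bar F(x)$ for some $C$, all $x$ and all $h\ge0$. Hence $e^{-\gamma x}=o(R(x))$ and

$$\mathbb E\min\big(1,e^{-\gamma(x-\xi_0)}\big)=\int_0^\infty\gamma e^{-\gamma h}\bar F(x-h)\,dh\le2C\bar F(x)=o(R(x)).$$

The elementary renewal theorem for a walk with finite negative mean states that $U((t,0])\sim|t|/|\mu|$ as $t\to-\infty$; see [5, Section XI.9]. Write $t^-=\max(-t,0)$. Together with the exponential bound on $V$, this gives, for each $\delta>0$, a constant $C_\delta$ such that

$$\big|V(t)-t^-/|\mu|\big|\le\delta t^-+C_\delta\min(1,e^{-\gamma t}),\qquad t\in\mathbb R.$$

Set $t=x-\xi_0$ and take expectations. Since $\mathbb E(x-\xi_0)^-=R(x)$, we find that $\mathbb EV(x-\xi_0)$ is finite and asymptotic to $R(x)/|\mu|$.

Now $\mathbb EV(x-\xi_0)=\int\bar F(x-s)\,U(ds)$. Subtracting (4.1) and splitting the integral at $s=x-a$ yields

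$$0\le\mathbb EV(x-\xi_0)-\mathbb P(M_\infty>x)\le\mathbb P(Y_0>a)\,\mathbb EV(x-\xi_0)+V(x-a).$$

For fixed $a$, the last term is $O(e^{-\gamma x})=o(R(x))$. Divide by $R(x)$, let $x\to\infty$, and then let $a\to\infty$. $\square$
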